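\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\mult}{mult}
\newcommand{\bF}{\mathbb F}
\newcommand{\bK}{\mathbb K}
\newcommand{\bC}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}

\title{Background-independent separation of $f(T)$ and $f(Q)$ gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
$f(T)$ and $f(Q)$ gravity share their field equations on several symmetric backgrounds. A known exception is a complex spherically symmetric tetrad, which is not matched by the static and spherically symmetric connections of $f(Q)$ gravity. We show that this exception disappears locally when the connection is allowed to break the symmetry. We then prove a separation of the two theories that needs neither a symmetry assumption nor complex fields. For every nonlinear analytic $f$, a generic real vacuum solution on the regular branch of $f(T)$ gravity has a metric that solves no $\tilde f(Q)$ theory with $\tilde f_Q\neq0$, whatever the function $\tilde f$, the flat torsion-free connection and the open set considered. Such solutions occur arbitrarily close to the real static spherical solutions on which the theories agree. The proof compares the polarizations of the extra modes of the two theories. A cosmological example shows that the opposite inclusion also fails, with the possible exception of $f(T)\propto\sqrt T$.
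\end{abstract}

\section{Introduction}\label{sec:intro}

General relativity can be written in terms of a flat connection that has either torsion or non-metricity \cite{Trinity}. Replacing the corresponding Lagrangians $T$ and $Q$ by nonlinear functions gives $f(T)$ gravity \cite{CaiReview} and $f(Q)$ gravity \cite{HeisenbergReview}. Test bodies coupled to the metric do not see the flat connection. It is therefore natural to ask whether the two theories produce the same metrics.

The question has been studied on symmetric backgrounds. In flat cosmology one of the three symmetric connections of $f(Q)$ gravity reproduces the $f(T)$ equations \cite{Hohmann,DHK}, and an equivalence also appears for negative spatial curvature \cite{Jensko}. D'Ambrosio, Fell, Heisenberg and Kuhn found that the real static spherical solutions of $f(T)$ gravity form a subset of those of $f(Q)$ gravity \cite{DFHK}. Wu, Ren, Yang, Hu and Saridakis \cite{Wu} organized such coincidences into an equations-of-motion (EoMs) correspondence. They showed that the complex tetrad of \cite{Bahamonde} has no partner in the two general families of static spherical connections, and concluded that $f(T)$ solutions are not a subset of $f(Q)$ solutions.

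That conclusion rests on a complex tetrad and on three restrictions: the connection shares the symmetry of the metric, the same function $f$ is used on both sides, and $Q=T$. The field equations impose none of these. For example, connections with less symmetry than the metric are admissible in $f(Q)$ cosmology \cite{Berrabah}. Counting degrees of freedom does not settle the matter either, since $f(T)$ gravity generically has five \cite{LMM,BN}, while eight have been found on a regular branch of $f(Q)$ gravity \cite{Tilting}. To our knowledge, no $f(T)$ metric has been shown to lie outside $f(Q)$ gravity for all connections.

In this article we remove all of these restrictions. We first show that the complex branch does have a real local partner (Proposition~\ref{prop:complex}), so that a different example is needed. Our main result, Theorem~\ref{thm:main}, states that generic real vacuum solutions of any nonlinear analytic $f(T)$ theory, on the branch defined in Section~\ref{sec:regular}, have no partner in any $\tilde f(Q)$ theory. Proposition~\ref{prop:converse} treats the opposite direction.

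The proof uses characteristics, which were applied to $f(T)$ gravity in \cite{Ong}. The extra modes of $f(T)$ gravity lie on an irreducible cone of degree six and deform the Ricci tensor in a particular way. If generic $f(T)$ metrics solved an $\tilde f(Q)$ theory, this deformation would have to be reproduced there, and we show that it cannot be. Nothing is known in advance about how the unknown connection depends on the metric. We handle this with K\"ahler differentials of differential fields \cite{Johnson} and multiplicities of characteristic varieties \cite{HTT}.

The article is organized as follows. Section~\ref{sec:theories} puts both theories in a common form. Section~\ref{sec:branches} revisits the black hole branches. Section~\ref{sec:regular} describes the regular branch of $f(T)$ gravity, and Section~\ref{sec:separation} proves the separation. We conclude in Section~\ref{sec:conclusion}. Two appendices contain the existence and genericity proofs.

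\section{$f(T)$ and $f(Q)$ gravity in a common form}\label{sec:theories}

\subsection{Flat connections}

We use signature $(-,+,+,+)$ and write $a\odot b=a_{(\mu}b_{\nu)}$. All curvature tensors are those of the Levi-Civita connection $\nabla$. For a flat connection $D$ we set
\begin{equation}
L(X,Y)=D_XY-\nabla_XY=L^\alpha{}_{\mu\nu}X^\mu Y^\nu\partial_\alpha,\qquad \tau_\nu=L^\rho{}_{\rho\nu}.
\end{equation}
Flatness means
\begin{equation}\label{eq:flat}
R^\alpha{}_{\nu\rho\mu}=\nabla_\mu L^\alpha{}_{\rho\nu}-\nabla_\rho L^\alpha{}_{\mu\nu}
+L^\alpha{}_{\mu\lambda}L^\lambda{}_{\rho\nu}-L^\alpha{}_{\rho\lambda}L^\lambda{}_{\mu\nu}.
\end{equation}
Its double trace is
\begin{equation}\label{eq:scalar}
R=-\mathbb G-\nabla_\alpha V^\alpha,\qquad
\mathbb G=g^{\mu\nu}\bigl(\tau_\lambda L^\lambda{}_{\mu\nu}-L^\rho{}_{\mu\lambda}L^\lambda{}_{\rho\nu}\bigr),\qquad
V^\alpha=g^{\mu\nu}L^\alpha{}_{\mu\nu}-\tau^\alpha .
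\end{equation}
If $D$ is metric compatible, it has a parallel tetrad and $\mathbb G=T$. If $D$ is torsion free, its coefficients are locally $(\partial x^\alpha/\partial\xi^\lambda)\,\partial_\mu\partial_\nu\xi^\lambda$ for four St\"uckelberg fields $\xi^\lambda$, and $\mathbb G=Q$. The signs of $T$ and $Q$ agree with \cite{Wu}.

\subsection{Field equations}

For the action $-\frac1{2\kappa}\int d^4x\sqrt{-g}\,f(\mathbb G)$ define
\begin{equation}
F=f'(\mathbb G),\qquad U=F\,\mathbb G-f,\qquad X_{\mu\nu}=L^\alpha{}_{\mu\nu}\partial_\alpha F-\tau_\nu\,\partial_\mu F,
\end{equation}
and
\begin{equation}\label{eq:E}
E_{\mu\nu}=FG_{\mu\nu}-\tfrac12Ug_{\mu\nu}-X_{\mu\nu}+\tfrac12g_{\mu\nu}X^\alpha{}_\alpha .
\end{equation}
The vacuum equations of $f(T)$ gravity are $E_{\mu\nu}=0$, and the vacuum metric equations of $f(Q)$ gravity are $E_{(\mu\nu)}=0$ \cite{CaiReview,HeisenbergReview}. The latter imply the $f(Q)$ connection equation by diffeomorphism invariance. In both theories the symmetric part can be written as
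\begin{equation}\label{eq:Ricci}
FR_{\mu\nu}=X_{(\mu\nu)}-\tfrac12Ug_{\mu\nu}.
\end{equation}
Where $f''\neq0$ we may treat $F$ as an independent field, with $U=U(F)$ and the additional equation $\mathbb G=U'(F)$.

\begin{definition}\label{def:counterpart}
A metric has an \textbf{$f(Q)$ counterpart} on an open set if it satisfies the vacuum metric equations of $\tilde f(Q)$ gravity there, with $\tilde f_Q\neq0$, for some smooth function $\tilde f$ and some smooth flat torsion-free connection.
\end{definition}

The condition $\tilde f_Q\neq0$ only removes the degenerate case in which the equations collapse to $\tilde f=\tilde f_Q=0$. The EoMs correspondence of \cite{Wu} demands much more, namely $\tilde f=f$, $Q=T$ and equality of the tensors $E_{\mu\nu}$.

\section{Connection branches in the black hole background}\label{sec:branches}

Consider
\begin{equation}\label{eq:sss}
ds^2=-A(r)^2dt^2+B(r)^2dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2).
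\end{equation}
Let $n=B\,dr$. Let $h$ and $K$ be the metric and the second fundamental form of the surfaces of constant $r$, so that $K^t{}_t=A'/(AB)$ and $K^\theta{}_\theta=K^\phi{}_\phi=1/(rB)$.

There are two real $f(T)$ branches,
\begin{equation}\label{eq:real}
e^0=A\,dt,\qquad e^I=B\,\hat x^I\,dr\pm r\,d\hat x^I ,
\end{equation}
where $\hat x^I$ is the unit radial vector of $\mathbb R^3$. Both have $f(Q)$ partners \cite{DFHK,Wu}. The equations of the complex branch \cite{Bahamonde}, as listed in \cite{Wu}, amount to
\begin{equation}\label{eq:complex}
T_c=-\frac2{r^2}-\frac{4A'}{rAB^2}-\frac2{r^2B^2},\qquad
E_{\mu\nu}=FG_{\mu\nu}-\tfrac12Ug_{\mu\nu}-\frac{F'}B\bigl(K_{\mu\nu}-h_{\mu\nu}\tr K\bigr).
\end{equation}

\begin{proposition}\label{prop:complex}
For every $\theta_0<\pi$ there is a real flat torsion-free connection on the region $0<\theta<\theta_0$ for which $Q=T_c$ and the $f(Q)$ equations coincide with Eq.~\eqref{eq:complex}, for all $A$, $B$ and $f$.
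\end{proposition}

\begin{proof}
Take $\xi^0=t$, $\xi^1=r$ and
\begin{equation}
\xi^2+i\xi^3=2\sin\tfrac\theta2\;e^{i(\phi+\chi(\theta))},\qquad
\chi'^2=\frac{C-3\sin^2\frac\theta2-\tan^2\frac\theta2}{4\sin^2\frac\theta2},
\end{equation}
with the constant $C$ so large that the numerator is positive for $\theta<\theta_0$. The map $(\theta,\phi)\mapsto(\xi^2,\xi^3)$ preserves area. In the coordinates $\xi$ we thus have $\sqrt{-g}=ABr^2$ and $\tau=-d\ln(ABr^2)$, and $L$ is minus the Christoffel symbol. For any $F(r)$ this gives
\begin{equation}
X=\frac{F'}B\,(K+n\otimes n\,\tr K),
\end{equation}
which turns Eq.~\eqref{eq:E} into the second formula of \eqref{eq:complex}.

It remains to compute $Q$. Since $V^\alpha=\Box\xi^\alpha-\tau^\alpha$,
\begin{equation}\label{eq:divV}
\nabla_\alpha V^\alpha=2\nabla_\alpha(n^\alpha\tr K)+\frac1{r^2}\sum_{a=2,3}\frac{\partial(\Delta\xi^a)}{\partial\xi^a},
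\end{equation}
where $\Delta$ is the Laplacian of the unit sphere. The planar vector field $\Delta\xi^a$ is rotationally symmetric. With $\varrho=2\sin\frac\theta2$, its radial component multiplied by $\varrho$ equals
\[
\varrho\,\Delta\varrho-\varrho^2\bigl(\sin^{-2}\theta+\chi'^2\bigr)
=-3\sin^2\tfrac\theta2-\tan^2\tfrac\theta2-4\chi'^2\sin^2\tfrac\theta2=-C .
\]
Hence the sum in Eq.~\eqref{eq:divV} vanishes. The Gauss relation $R=2/r^2+(\tr K)^2-\tr K^2-2\nabla_\alpha(n^\alpha\tr K)$ and Eq.~\eqref{eq:scalar} now give $Q=-2/r^2-(\tr K)^2+\tr K^2=T_c$.
\end{proof}

This connection is not spherically symmetric and does not cover the whole sphere, so the calculation of \cite{Wu} stands within its ansatz. However, the complex branch does not separate the local solutions of the two theories. We therefore turn to solutions without symmetry.

\section{The regular branch of $f(T)$ gravity}\label{sec:regular}

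\subsection{Decomposition along the level sets of $T$}\label{sec:decomp}

Suppose that $dF=\nu n$ with $\nu\neq0$ and $n_\mu n^\mu=\varepsilon=\pm1$. We call the level sets of $F$ leaves. They carry indices $i,j,l,m$, a metric $h$ with Levi-Civita connection $\nabla'$, and a volume form $\eta_{ijl}$ with $\eta_{ijl}\eta^{ijl}=-6\varepsilon$. An index $n$ denotes contraction with $n^\mu$. Since $L_{\alpha\mu\nu}=-L_{\nu\mu\alpha}$, we can define
\begin{equation}
K_{ij}=\nabla_in_j,\qquad k_{ij}=L_{nij},\qquad L_{lij}=\eta_{ljm}c_i{}^m,\qquad
b^i=\eta^{ijl}k_{jl},\qquad t_j=L^i{}_{ij}.
\end{equation}
Thus $b=0$ means that $k$ is symmetric, and $t=0$ means that $c$ is symmetric. The components of $X$ are $X_{ij}=\nu k_{ij}$, $X_{in}=0$, $X_{nj}=-\varepsilon\nu t_j$ and $X_{nn}=\varepsilon\nu\tr k$. Therefore
\begin{equation}\label{eq:ET}
E_{\mu\nu}=FG_{\mu\nu}-\tfrac12Ug_{\mu\nu}-\nu\bigl(k_{\mu\nu}-h_{\mu\nu}\tr k-n_\mu t_\nu\bigr),
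\end{equation}
and the antisymmetric equations are $b=t=0$.

Write $\langle a,a'\rangle=\tr a\,\tr a'-\tr(aa')$, and let $\simeq$ denote equality up to terms proportional to undifferentiated $b$ and $t$. In $\mathbb G$, the components of $L$ with a normal derivative index multiply only $b$ and $t$. The other components give
\begin{equation}\label{eq:T}
T\simeq\varepsilon\bigl(\langle c,c\rangle-\langle k,k\rangle\bigr).
\end{equation}

Along a leaf we have $Dn=K-k\equiv W$. Let $D'$ be the connection induced by $D$ on the leaf. Since $D$ is flat, its Codazzi equation and its doubly traced Gauss equation read
\begin{equation}\label{eq:GC}
d^{D'}W=0,\qquad {}^{(3)}\!R-2\nabla'_it^i+\varepsilon\langle c,c\rangle\simeq\varepsilon\langle W,W\rangle ,
\end{equation}
where $W$ is viewed as a vector-valued one-form. Define
\begin{equation}
\begin{aligned}
S_0&=\varepsilon\bigl(\langle c,c\rangle-\langle k,k\rangle\bigr)-U',\\
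S_1&=2F\langle k,K\rangle+\varepsilon(FU'-U),\\
S_2&=\langle c,K-k\rangle .
\end{aligned}
\end{equation}
Contract the first equation of \eqref{eq:GC} with $\eta^{ijl}$, and combine the second with the usual relation ${}^{(3)}\!R-\varepsilon\langle K,K\rangle=-2\varepsilon G_{nn}$. This yields the identities
\begin{equation}\label{eq:identities}
\nabla'_ib^i=\varepsilon S_2,\qquad
\varepsilon F\,\nabla'_it^i\simeq\tfrac12\varepsilon FS_0+\tfrac12S_1-E_{nn}.
\end{equation}
The vacuum theory is consequently equivalent to the nineteen equations
\begin{equation}\label{eq:system}
E_{(\mu\nu)}=0,\qquad b=t=0,\qquad S_0=S_1=S_2=0 .
\end{equation}
Scalar conditions of the type $S_1=S_2=0$ arise in the same way for coclosed coframes on three-manifolds \cite{Bryant} and in massive gravity \cite{DMZ}.

\subsection{The extra modes}\label{sec:modes}

We use Gaussian coordinates, $g=ds^2+g_{ab}\,dx^adx^b$ with $a,b=1,2,3$. The tetrad is a Lorentz transformation, with six parameters $\lambda$, of the Gram--Schmidt frame of $g$. The unknowns are $g_{ab}$, $F$ and $\lambda$. We give $g_{ab}$ and $F$ weight $0$ and $\lambda$ weight $1$, and each derivative adds $1$. All equations \eqref{eq:system} then have weight $2$.

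The \emph{symbol} of a linearized equation is its part of top weight, with $\partial_\mu$ replaced by a covector $\zeta_\mu$ and the variations replaced by hatted amplitudes. Split $\zeta=z+\omega n$ with $z$ tangent to the leaf. At top weight $\delta L^\alpha{}_{\mu\nu}$ is the $\mu$-derivative of an infinitesimal Lorentz transformation. Calling its boost part $u$ and its rotation part $w$, with respect to $n$, we have
\begin{equation}\label{eq:hats}
\hat k_{ij}=z_i\hat u_j,\qquad \hat c_{ij}=z_i\hat w_j,\qquad \hat K_{ij}=\alpha_3\,z_iz_j,\qquad \alpha_3=\hat F/\nu .
\end{equation}
For $z\neq0$ the equations $b=t=0$ give $\hat u=\alpha_1z$ and $\hat w=\alpha_2z$. For a symmetric tensor $a$ put
\[
q_a(z)=\langle a,z\otimes z\rangle=z^2\tr a-a^{ij}z_iz_j .
\]
This quadratic form vanishes identically only if $a=0$. The symbols of $S_0,S_1,S_2$ are, up to nonzero factors,
\begin{equation}\label{eq:three}
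\begin{pmatrix}-q_k&q_c&0\\ q_K&0&q_k\\ -q_c&q_K-q_k&q_c\end{pmatrix}
\begin{pmatrix}\alpha_1\\ \alpha_2\\ \alpha_3\end{pmatrix}=0 .
\end{equation}
The determinant is the sextic
\begin{equation}\label{eq:P}
\cP(z)=q_k^2\,(q_K-q_k)-q_c^2\,(q_K+q_k).
\end{equation}

The symbol of the Ricci tensor is
\begin{equation}\label{eq:Rhat}
\hat R_{\mu\nu}=\zeta^\alpha\zeta_{(\mu}\hat g_{\nu)\alpha}-\tfrac12\zeta^2\hat g_{\mu\nu}-\tfrac12\zeta_\mu\zeta_\nu\,\hat g^\alpha{}_\alpha .
\end{equation}
Equation~\eqref{eq:ET} gives $F\hat G=\nu\alpha_1(z\otimes z-z^2h)$. Reversing the trace and using $\zeta^2=z^2+\varepsilon\omega^2$, we find
\begin{equation}\label{eq:pol}
\hat R=\frac{\nu\alpha_1}F\bigl(\zeta\otimes\zeta-2\omega\,\zeta\odot n+\varepsilon\zeta^2\,n\otimes n\bigr).
\end{equation}
This is the deformation that $f(Q)$ gravity will fail to reproduce.

\subsection{Existence and genericity}

\begin{definition}
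A real analytic vacuum solution is \textbf{regular} at a point $o$ if, at $o$, we have $f_Tf_{TT}\neq0$ and $g^{\mu\nu}\partial_\mu T\,\partial_\nu T\neq0$, and $\cP$ is not the zero polynomial.
\end{definition}

By a \emph{jet} we mean the values at $o$ of the unknowns and their derivatives of weight at most $2$. Regularity depends only on the jet. The next two lemmas are proved in Appendices~\ref{app:CK} and~\ref{app:generic}.

\begin{lemma}\label{lem:CK}
Let $f$ be analytic and let $j_0$ be a regular jet satisfying \eqref{eq:system}. In suitable Gaussian coordinates the derivatives of the unknowns, including those of order zero, split into free and dependent ones with the following properties.
\begin{enumerate}
\item For solutions with jets near $j_0$, each dependent derivative is a fixed function of finitely many free ones. It is analytic in those of weight at most $2$ and polynomial in the others.
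\item Any values at $o$ of finitely many free derivatives, with those of weight at most $2$ near $j_0$, are attained by a real analytic solution.
\item Any analytic solution with jet $j_0$ lies in an analytic family of solutions, on a fixed neighbourhood of $o$, along which finitely many free derivatives at $o$ vary linearly in any prescribed direction and the others stay fixed.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:generic}
If $f$ is analytic and not affine, regular jets satisfying \eqref{eq:system} exist. Arbitrarily close to each of them there are real jets satisfying \eqref{eq:system} and the following conditions over $\bC$:
\begin{itemize}
\item[\rm(G1)] $\cP$ is an irreducible polynomial of degree six;
\item[\rm(G2)] $a_1K+a_2k+a_3h$ has rank at least $2$ whenever $(a_1,a_2,a_3)\neq0$;
\item[\rm(G3)] there is no covector $\vartheta$ with $R_{nlij}=\vartheta_iK_{jl}-\vartheta_jK_{il}$.
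\end{itemize}
Together these conditions define a Zariski open set of tensors $(k,c,K,R_{nlij})$.
\end{lemma}

\section{Separation of $f(T)$ and $f(Q)$ gravity}\label{sec:separation}

\begin{theorem}\label{thm:main}
Let $f$ be real analytic and not affine. Then vacuum $f(T)$ gravity has regular solutions. For every solution $e$ that is regular at a point $o$, the following hold.
\begin{enumerate}
\item There is an analytic function $\mathcal O\not\equiv0$ of finitely many free derivatives such that, for solutions with jets near that of $e$, $\mathcal O$ vanishes on every open set where the metric has an $f(Q)$ counterpart.
\item There is an analytic family $e_\ell$ of real vacuum solutions on a neighbourhood of $o$, with $e_0=e$, such that for all small $\ell\neq0$ the metric of $e_\ell$ has no $f(Q)$ counterpart on any nonempty open subset.
\end{enumerate}
\end{theorem}

Part 1 is the sense in which solutions without a counterpart are generic. The proof occupies Sections~\ref{sec:algebra}--\ref{sec:low}.

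\subsection{Reduction to an algebraic statement}\label{sec:algebra}

Quantities belonging to a counterpart carry a tilde. Put $\Phi=\ln|\tilde F|$, $p=d\Phi$ and $\rho=-\tilde U/(2\tilde F)$. Both $\Phi$ and $\rho$ are functions of $Q$, so Eq.~\eqref{eq:Ricci} implies
\begin{equation}\label{eq:Qsys}
R_{\mu\nu}=p_\alpha\tilde L^\alpha{}_{\mu\nu}-p_{(\mu}\tilde\tau_{\nu)}+\rho\,g_{\mu\nu},\qquad d\rho\wedge p=0 .
\end{equation}
We regard this as a system for independent unknowns $\xi^\lambda$, $\Phi$ and $\rho$, with $\det\partial\xi\neq0$. It no longer contains $\tilde f$, and it is polynomial in the unknowns, their derivatives and $1/\det\partial\xi$.

Let $\mathcal A$ be the ring of complex-valued functions of finitely many free derivatives that are real analytic in those of weight at most $2$, on a small connected neighbourhood of the jet of $e$, and polynomial in the rest. It is an integral domain. By Lemma~\ref{lem:CK}, the total derivatives $\partial_\mu$ act on it and commute, since any identity in $\mathcal A$ can be tested on solutions. Its fraction field $\mathcal K$ is thus a differential field that contains the general solution $(g,F,\lambda)$.

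\begin{proposition}\label{prop:algebraic}
For this metric, the system \eqref{eq:Qsys} has no solution in any algebraically closed differential field $\bF\supset\mathcal K$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:algebraic}]
Regular solutions exist by Lemmas~\ref{lem:CK} and~\ref{lem:generic}. Consider the ring of differential polynomials in $\xi,\Phi,\rho$ over $\mathcal K$, with $\det\partial\xi$ inverted. Let $I$ be the ideal generated by \eqref{eq:Qsys} and all its derivatives. If $I$ were proper, it would lie in a maximal differential ideal, which is prime in characteristic zero \cite{Kaplansky}. The algebraic closure of the fraction field of the quotient would then contradict Proposition~\ref{prop:algebraic}. Hence $1\in I$.

Clearing denominators, we obtain a nonzero $\mathcal O\in\mathcal A$ that is a finite combination of derivatives of \eqref{eq:Qsys}. The coefficients are polynomials over $\mathcal A$ in the derivatives of the unknowns and in $1/\det\partial\xi$. Thus $\mathcal O$ vanishes wherever \eqref{eq:Qsys} has a smooth solution, which proves part 1.

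For part 2, choose a line through the free derivatives of $e$ at $o$ on which $\mathcal O\not\equiv0$, and take the family of Lemma~\ref{lem:CK} on a small connected neighbourhood. For small $\ell\neq0$ the function $\mathcal O[e_\ell]$ is nonzero at $o$. Being analytic, it vanishes on no open subset.
\end{proof}

From now on we suppose that \eqref{eq:Qsys} has a solution in $\bF$, and we seek a contradiction. By Lemma~\ref{lem:generic}, some polynomial in $(k,c,K,R_{nlij})$ whose non-vanishing implies (G1)--(G3) is nonzero in $\mathcal A$. So (G1)--(G3) hold over $\bF$.

\subsection{Lifting the extra modes}\label{sec:lifting}

\paragraph{Variations.}
Let $N$ be the $\bF$-vector space whose basis consists of the differentials of the free derivatives. The ordinary differential defines a derivation $\delta:\mathcal K\to N$. The rule $\partial_\mu\delta=\delta\partial_\mu$ makes $N$ a module over the ring $\cD=\bF[\partial_\mu]$ of linear differential operators. It is generated by $\delta g_{ab}$, $\delta F$ and $\delta\lambda$, which obey the linearization of \eqref{eq:system}.

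We extend $\delta$ to $\bF$ as follows. The K\"ahler differentials $\Omega_{\bF/\bC}$ form a $\cD$-module by the same rule \cite{Johnson}. In characteristic zero the map $\bF\otimes_{\mathcal K}\Omega_{\mathcal K/\bC}\to\Omega_{\bF/\bC}$ is injective \cite{Matsumura}. Divide $\Omega_{\bF/\bC}$ by the kernel of the natural surjection $\bF\otimes_{\mathcal K}\Omega_{\mathcal K/\bC}\to N$, which is a $\cD$-submodule. The quotient is a $\cD$-module $\Omega$ that \emph{contains} $N$, and it comes with a derivation $\delta:\bF\to\Omega$ commuting with $\partial_\mu$. Every algebraic differential equation that holds in $\bF$ can therefore be linearized in $\Omega$.

\paragraph{Polarizations.}
A choice of weights for finitely many generators of a $\cD$-module $M$ defines a filtration. The associated graded module $\gr M$ is a module over the polynomial ring $\bF[\zeta]$. By (G1), $\cP$ generates a prime ideal $\mathfrak p$ of this ring. Let $\mult M$ be the length, possibly infinite, of the localization $(\gr M)_{\mathfrak p}$. We use the standard fact that $\mult M$ does not depend on the generators or their weights, and is additive in short exact sequences \cite[Appendix D]{HTT}.

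Let $\bK$ be the fraction field of $\bF[\zeta]/\mathfrak p$. From here on $\zeta$ denotes the resulting generic point of the cone $\cP=0$. We shall repeatedly use the following property:
\begin{equation}\label{eq:six}
\text{no nonzero polynomial over $\bF$ of degree less than six vanishes at $\zeta$.}
\end{equation}
A \emph{polarization} of $M$ is an $\bF[\zeta]$-linear map $\gr M\to\bK$. Its values on the generators, denoted by hats, satisfy the symbol of every linear differential relation among those generators.

\begin{lemma}\label{lem:mode}
We have $0<\mult N<\infty$. With the weights of Section~\ref{sec:modes}, $N$ has a polarization that satisfies Eq.~\eqref{eq:pol} with $\alpha_1\neq0$.
\end{lemma}

\begin{proof}
The bounds are proved in Appendix~\ref{app:mult}. By Nakayama's lemma they give a nonzero polarization, which obeys Eqs.~\eqref{eq:hats}--\eqref{eq:pol}. Neither $q_k$ nor $q_c$ is the zero polynomial, because $\cP$ is irreducible. By \eqref{eq:six} both are nonzero in $\bK$.

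Suppose $\alpha_1=0$. Then Eq.~\eqref{eq:three} gives $\alpha_2=\alpha_3=0$, and $\hat R=0$. Since $\zeta^2\neq0$, Eq.~\eqref{eq:Rhat} forces $\hat g=\zeta\odot y$ for some covector $y$. The Gaussian conditions $\hat g_{s\mu}=0$ and $\zeta_s\neq0$ give $y=0$. The polarization would then vanish, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $M\subset\Omega$ be generated by the weighted generators of $N$ and finitely many further weighted generators. Consider a set of relations among all these generators. Suppose that, when the amplitudes belonging to $N$ are set to zero, the symbols of the relations have only the zero solution over $\bK$. Then every polarization of $N$ extends to a solution of these symbol equations.
\end{lemma}

\begin{proof}
By hypothesis, the cokernel of $\gr N\to\gr M$ admits no nonzero $\bF[\zeta]$-linear map to $\bK$. By Nakayama's lemma, $(\gr N)_{\mathfrak p}\to(\gr M)_{\mathfrak p}$ is surjective. On the other hand, $N\subset M$ implies $\mult N\le\mult M$. Since $\mult N$ is finite, the map is an isomorphism. A polarization of $N$ factors through $(\gr N)_{\mathfrak p}$, and hence extends to a polarization of $M$.
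\end{proof}

We fix the polarization of Lemma~\ref{lem:mode}. The tangential part of the $f(T)$ equation \eqref{eq:Ricci} is
\begin{equation}\label{eq:Rij}
FR_{ij}=\nu k_{ij}-\tfrac12Uh_{ij}.
\end{equation}
If $p=0$, then \eqref{eq:Qsys} makes $k$ proportional to $h$, contrary to (G2). So $p\neq0$. We introduce the symmetric tensor
\begin{equation}\label{eq:Hess}
\cH_{\mu\nu}=\tilde D_\mu p_\nu=\nabla_\mu p_\nu-p_\alpha\tilde L^\alpha{}_{\mu\nu},
\end{equation}
and distinguish two cases by the rank of $\cH$ on the three-dimensional space $\ker p$.

\subsection{Rank at least two}\label{sec:high}

Let $v^\alpha=(\partial x^\alpha/\partial\xi^\lambda)\,\delta\xi^\lambda$. The variation of the flat connection is $\tilde D_\mu\tilde D_\nu v^\alpha$. As further generators we take
\[
\chi=p_\alpha v^\alpha\ \ (\text{weight }0),\qquad
v^\alpha,\ \ \sigma=\tilde D_\alpha v^\alpha,\ \ \psi=\delta\Phi\ \ (\text{weight }1),\qquad
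\delta\rho\ \ (\text{weight }2).
\]
The definitions of $\chi$ and $\sigma$ and the linearization of $d\rho\wedge p=0$ are relations of weights $1$, $2$ and $3$. Their symbols are
\begin{equation}\label{eq:aux}
p_\alpha\hat v^\alpha=0,\qquad \zeta_\alpha\hat v^\alpha=0,\qquad \hat\rho\;\zeta\wedge p=0 .
\end{equation}
By \eqref{eq:six}, $\zeta$ and $p$ are independent, so $\hat\rho=0$. In the linearized Ricci equation we substitute
\[
p_\alpha\tilde D_\mu\tilde D_\nu v^\alpha=\tilde D_\mu\tilde D_\nu\chi-2\cH_{\alpha(\mu}\tilde D_{\nu)}v^\alpha-v^\alpha\tilde D_\mu\cH_{\nu\alpha}.
\]
The last term and the variation of the Christoffel symbols have weight $1$. The symbol of weight $2$ is therefore
\begin{equation}\label{eq:Qsymbol}
\hat R=\hat\psi\,\zeta_\alpha\tilde L^\alpha+\zeta\odot\bigl(\hat\chi\,\zeta-2\cH\hat v-\hat\sigma\,p-\hat\psi\,\tilde\tau\bigr).
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
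\zeta_\alpha\tilde L^\alpha(x,x)=0\qquad\text{for all vectors $x\in\bK^4$ with }\zeta(x)=n(x)=0 .
\end{equation}
This is clear if the form $\zeta_\alpha\tilde L^\alpha$ vanishes on $\ker\zeta$, so assume that it does not.

We check the hypothesis of Lemma~\ref{lem:lift}. Set $\hat R=0$ in Eq.~\eqref{eq:Qsymbol}. Restriction to $\ker\zeta$ gives $\hat\psi=0$, and then $2\cH\hat v=\hat\chi\zeta-\hat\sigma p$. By \eqref{eq:aux}, $\hat v$ lies in the plane $\ker p\cap\ker\zeta$, and it belongs to the kernel of the restriction of $\cH$ to that plane. The determinant of this restriction is proportional to the adjugate of $\cH|_{\ker p}$ evaluated twice on $\zeta|_{\ker p}$. By the rank assumption this is a nonzero quadratic polynomial in $\zeta$, so it is nonzero in $\bK$. Hence $\hat v=0$, and then $\hat\chi=\hat\sigma=0$.

By Lemma~\ref{lem:lift}, Eq.~\eqref{eq:Qsymbol} can thus be solved with $\hat R$ given by \eqref{eq:pol}. On $\ker\zeta$ it reads
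\[
\hat\psi\,\zeta_\alpha\tilde L^\alpha(x,x)=\frac{\varepsilon\nu\alpha_1\zeta^2}F\,n(x)^2 .
\]
The right side does not vanish identically on $\ker\zeta$. So $\hat\psi\neq0$, and \eqref{eq:claim} follows.

Now insert $x^i=\eta^{ijl}z_jy_l$ in \eqref{eq:claim}, with any $y\in\bF^3$. The left side becomes a cubic polynomial in $\zeta$, which is identically zero by \eqref{eq:six}. It follows that, for every vector $x$ over $\bF$ tangent to the leaf, each covector that annihilates $x$ also annihilates $\tilde L(x,x)$. So $\tilde L(x,x)$ is parallel to $x$. Being quadratic in $x$, it equals $2\varpi(x)\,x$ for a linear form $\varpi$. As $\tilde L$ is symmetric, there is a tensor $Y$ with
\begin{equation}
\tilde L^\alpha{}_{\mu\nu}=2\delta^\alpha_{(\mu}\varpi_{\nu)}+2n_{(\mu}Y^\alpha{}_{\nu)} .
\end{equation}

Contract the flatness condition \eqref{eq:flat} for $\tilde L$ with $n_\alpha$, and take the other indices tangential. The quadratic terms drop out, because $\tilde L$ sends pairs of tangent vectors to tangent vectors. With $\vartheta_\nu=n_\alpha Y^\alpha{}_\nu$ we have $n_\alpha\nabla_i\tilde L^\alpha{}_{jl}=K_{ij}\vartheta_l+K_{il}\vartheta_j$. Hence
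\[
R_{nlij}=\vartheta_iK_{jl}-\vartheta_jK_{il},
\]
which contradicts (G3).

\subsection{Rank at most one}\label{sec:low}

Since $\bF$ is algebraically closed, $\cH=a\otimes a$ on $\ker p$ for some covector $a$, possibly zero. By Eq.~\eqref{eq:Hess}, the Ricci equation in \eqref{eq:Qsys} takes the form
\begin{equation}\label{eq:low}
R_{\mu\nu}=\nabla_\mu\nabla_\nu\Phi-a_\mu a_\nu+p_{(\mu}\beta_{\nu)}+\rho\,g_{\mu\nu}
\end{equation}
for some covector $\beta$. In this subsection $\psi=\delta\Phi$ has weight $0$, and all other new generators have weight $2$. As before, $d\rho\wedge p=0$ gives $\hat\rho=0$. There are three possibilities.

\paragraph{(i) $p$ is parallel to $n$.}
Then $\nabla_ip_j$ is a nonzero multiple of $K_{ij}$. Comparing Eqs.~\eqref{eq:Rij} and \eqref{eq:low} gives a nontrivial combination of $K$, $k$ and $h$ equal to $a_ia_j$. This contradicts (G2).

\paragraph{(ii) $p$, $n$ and $a$ are independent.}
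Fix a coordinate index $\mu_0$ with $p_{\mu_0}\neq0$. Adding a multiple of $p$ to $a$ and adjusting $\beta$, we may assume $a_{\mu_0}=0$. With the generators $\psi,\delta a,\delta\beta,\delta\rho$ the symbol equations are
\begin{equation}\label{eq:caseii}
\hat R=\hat\psi\,\zeta\otimes\zeta-2a\odot\hat a+p\odot\hat\beta,\qquad \hat a_{\mu_0}=0 .
\end{equation}
By \eqref{eq:six}, the covectors $\zeta,p,n,a$ are independent over $\bK$. If $\hat R=0$, restriction to $\ker p$ gives $\hat\psi=0$ and $\hat a\parallel p$. Then $\hat a=0$ and $\hat\beta=0$, so Lemma~\ref{lem:lift} applies.

Choose $x$ with $\zeta(x)=p(x)=a(x)=0$ and $n(x)=1$. Equation~\eqref{eq:caseii} gives $\hat R(x,x)=0$. Equation~\eqref{eq:pol} gives $\hat R(x,x)=\varepsilon\nu\alpha_1\zeta^2/F\neq0$, a contradiction.

\paragraph{(iii) $p$ and $n$ are independent and $a$ lies in their span.}
Adjusting $\beta$, we may replace $-a\otimes a$ in Eq.~\eqref{eq:low} by $\varrho\,n\otimes n$ with a scalar $\varrho$. The variation $\delta n$ belongs to $N$ and has weight $1$, so it does not enter the symbol. With the generators $\psi,\delta\varrho,\delta\beta,\delta\rho$ we get
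\begin{equation}\label{eq:caseiii}
\hat R=\hat\psi\,\zeta\otimes\zeta+\hat\varrho\,n\otimes n+p\odot\hat\beta .
\end{equation}
The covectors $\zeta,n,p$ are independent, so the forms $\zeta\otimes\zeta$, $\zeta\odot n$ and $n\otimes n$ are independent on $\ker p$. In particular, $\hat R=0$ forces $\hat\psi=\hat\varrho=0$ and $\hat\beta=0$, and Lemma~\ref{lem:lift} applies again.

On $\ker p$, Eq.~\eqref{eq:caseiii} contains no term $\zeta\odot n$. In Eq.~\eqref{eq:pol} this term has the coefficient $-2\omega\nu\alpha_1/F$, which is nonzero by \eqref{eq:six}. This last contradiction proves Proposition~\ref{prop:algebraic}, and with it Theorem~\ref{thm:main}.\qed

\subsection{Application to static and spherically symmetric spacetime}

For the real tetrads \eqref{eq:real} the components of $n$ in the parallel frame are $(0,\hat x^I)$. The induced connection $D'$ is the Levi-Civita connection of $\mathbb R\times S^2$. Hence
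\begin{equation}
c=0,\qquad W^i{}_j=\pm\frac1r\,\mathrm{diag}(0,1,1),\qquad
k^i{}_j=\mathrm{diag}\Bigl(\frac{A'}{AB},\frac{1\mp B}{rB},\frac{1\mp B}{rB}\Bigr).
\end{equation}
Equation~\eqref{eq:T} becomes $T=-\langle k,k\rangle$, which reproduces the torsion scalars in \cite{Wu}. Moreover, $\cP=q_k^2\,q_W$ is nonzero wherever $T\neq0$.

Every analytic vacuum solution on these branches is therefore regular at each point where $T\,T'f_Tf_{TT}\neq0$. It has an $f(Q)$ counterpart by \cite{DFHK}. By Theorem~\ref{thm:main}, it also has arbitrarily small exact local deformations that have none.

\subsection{The opposite direction in cosmological spacetime}

\begin{proposition}\label{prop:converse}
Let $f$ be analytic and not affine. There is a spatially flat Friedmann vacuum solution of $f(Q)$ gravity with the following property. If its metric solves vacuum $\tilde f(T)$ gravity on an open set, with $\tilde f_T\neq0$ and any real tetrad, then $\tilde f$ is proportional to $\sqrt T$ on an interval.
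\end{proposition}

\begin{proof}
Take the connection $\Gamma^t{}_{tt}=\gamma+\dot\gamma/\gamma$, $\Gamma^i{}_{tj}=\gamma\delta^i_j$, for which $Q=6H^2-9\gamma H-3\dot\gamma$ with $H$ the Hubble rate \cite{Hohmann,Wu}. Where $f'f''\neq0$, Eq.~\eqref{eq:Ricci} and $Q=U'(F)$ become
\[
3\gamma\dot F=-(6H^2F+U),\qquad F(\dot H+3H^2)=-H\dot F-\tfrac12U,\qquad 3\dot\gamma=6H^2-9\gamma H-U'.
\]
These equations imply $\ddot F=-3H\dot F$. Fix initial values with $H\neq0$ and $6H^2F+U\neq0$, and take $\gamma$ small, so that $\dot F$ is large. Then
\[
\dot H=-H\dot F/F+O(1),\qquad \ddot H+3H\dot H=2H\dot F^2/F^2+O(\dot F).
\]
On a short time interval the two eigenvalues $-3H^2$ and $-2\dot H-3H^2$ of $G^\mu{}_\nu$ are thus distinct and have nonzero time derivatives.

Now suppose that this metric solves $\tilde f(T)$ gravity, and let $F$ and $U$ refer to $\tilde f$. The metric is not Einstein, so $dF\neq0$ on some open set. The antisymmetry of $L$ reduces $E_{\mu\nu}\nabla^\nu F=0$ to
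\[
G_\mu{}^\nu\partial_\nu F=\frac U{2F}\,\partial_\mu F .
\]
So $U/2F$ is one of the two eigenvalues, and $F$ depends only on $t$.

Section~\ref{sec:decomp} now applies with flat leaves. By Eq.~\eqref{eq:Rij}, $W=w(t)h$ for a function $w$. If $w\neq0$, the first equation of \eqref{eq:GC} says that $D'$ is torsion free. Then $c=0$, and the second equation gives $w=0$. So in any case $W=0$, and the second equation gives $\langle c,c\rangle=0$. Therefore $T=6H^2$, and $S_1=0$ reads $2T\tilde f_T=\tilde f$. Since $T$ is not constant, the claim follows.
\end{proof}

\section{Conclusions}\label{sec:conclusion}

We have compared the local vacuum metrics of $f(T)$ and $f(Q)$ gravity without assuming any symmetry of the connections. The complex black hole branch is reproduced locally by a real symmetric teleparallel connection. Generic real solutions on the regular branch of $f(T)$ gravity are reproduced by no such connection, even if the function $f$ is changed and $Q\neq T$ is allowed. The non-inclusion proposed in \cite{Wu} therefore holds for every nonlinear analytic model, in this stronger sense. Together with Proposition~\ref{prop:converse}, this shows that for every such $f$ other than the square root, neither set of vacuum metrics with $f'\neq0$ contains the other.

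The proof of Theorem~\ref{thm:main} uses only the metric equations on the $f(Q)$ side. It is local and not constructive: it gives neither a closed-form example nor the order of the obstruction $\mathcal O$. An explicit obstruction, and a global asymptotically flat example, remain to be found.

\appendix

\section{Analytic solutions on the regular branch}\label{app:CK}

\subsection{Proof of Lemma~\ref{lem:CK}}

Choose the Gaussian coordinates to be orthonormal at $o$, with $\partial_s,\partial_1,\partial_2$ tangent to the leaf and $\cP(ds)\neq0$. This is possible because spacelike tangential covectors form an open set. Choose the parameters $\lambda=(u_i,w_i)$ so that, at $o$, variations of the derivatives of weight $2$ give $\delta k_{ij}=\partial_i\delta u_j$ and $\delta c_{ij}=\partial_i\delta w_j$. Let $m$ be the unit vector along the projection of $\nabla s$ on the leaves.

We split \eqref{eq:system} into two groups.
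\begin{itemize}
\item Thirteen \emph{evolution equations}: the six $ab$ components of Eq.~\eqref{eq:Ricci}, the four components of $b$ and $t$ orthogonal to $m$, and $S_0,S_1,S_2$.
\item Six \emph{constraints}: $Z_\mu=E_{(s\mu)}$, $b\cdot m$ and $t\cdot m$.
\end{itemize}
We solve these for the thirteen derivatives $\partial_s^2g_{ab}$, $\partial_s^2F$, $\partial_s\lambda$ and the six derivatives
\begin{equation}\label{eq:sixder}
\partial_1u_2,\quad \partial_1w_2,\quad \partial_1\partial_sg_{12},\quad \partial_1\partial_sg_{13},\quad \partial_1\partial_sg_{22},\quad \partial_1^2g_{22}.
\end{equation}
The Jacobian at $j_0$ is block triangular with invertible blocks, in the following order.
\begin{enumerate}
\item The constraints $b\cdot m=\pm(k_{12}-k_{21})$ and $t\cdot m=\pm(c_{12}-c_{21})$ determine $\partial_1u_2$ and $\partial_1w_2$.
\item The other components of $b$ and $t$ determine $\partial_su_1,\partial_su_2,\partial_sw_1,\partial_sw_2$.
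\item $S_0,S_1,S_2$ determine $\partial_su_s,\partial_sw_s,\partial_s^2F$, since the matrix \eqref{eq:three} is invertible at $z=ds$.
\item The tensor components $G_{s2},G_{s3},G_{s1},G_{ss}$ contain no $\partial_s^2g_{ab}$. They contain, respectively, the last four derivatives in \eqref{eq:sixder} with coefficients $\pm\frac12$. So the $Z_\mu$ determine these four.
\item The equations for $R_{ab}=-\frac12\partial_s^2g_{ab}+\dots$ determine $\partial_s^2g_{ab}$.
\end{enumerate}

Steps 2, 3 and 5 and the implicit function theorem put the evolution equations in Cauchy--Kovalevskaya form with respect to $s$. Their data on $s=0$ are the twenty functions $g_{ab},\partial_sg_{ab},F,\partial_sF,\lambda$.

After substitution of the evolution equations, the constraints can be solved for the derivatives \eqref{eq:sixder}. On $s=0$ they then form a Cauchy--Kovalevskaya system with respect to $x^1$. It is of first order in $u_2,w_2,\partial_sg_{12},\partial_sg_{13},\partial_sg_{22}$ and of second order in $g_{22}$. The other fourteen data functions, and seven functions on $s=x^1=0$, are arbitrary analytic functions with jets near $j_0$. Their Taylor coefficients are the free derivatives.

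It remains to propagate the constraints. When the evolution equations hold,
\[
b=(b\cdot m)\,m,\qquad t=(t\cdot m)\,m,\qquad E_{(\mu\nu)}=2Z_{(\mu}\partial_{\nu)}s-g_{\mu\nu}Z_s .
\]
Diffeomorphism invariance of $\int\sqrt{-g}\,(FT-U)$ expresses $\nabla^\nu E_{(\mu\nu)}$ as a linear combination of $S_0$, $b$, $t$ and first derivatives of $b$ and $t$ (compare \cite{GG}). Together with \eqref{eq:identities}, this gives a homogeneous linear first-order system for $(b\cdot m,\,t\cdot m,\,Z_\mu)$. Up to nonzero factors its symbol is block triangular, with diagonal blocks
\begin{equation}\label{eq:prop}
\zeta(m),\qquad \zeta(m),\qquad Z_\mu\mapsto\zeta_sZ_\mu+(\zeta\cdot Z)\,\partial_\mu s-\zeta_\mu Z_s .
\end{equation}
All three are invertible at $\zeta=ds$. Analytic constraints that vanish on $s=0$ therefore vanish near $o$.

Two applications of the Cauchy--Kovalevskaya theorem now prove part 2. Part 3 follows by adding $\ell$ times polynomials to the free data and treating $\ell$ as an additional independent variable. Part 1 follows by differentiating the solved equations, which do not contain the coordinates explicitly.\qed

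\subsection{The multiplicity in Lemma~\ref{lem:mode}}\label{app:mult}

Let $M_{\rm ev}$ be the $\cD$-module with thirteen generators $\delta g_{ab},\delta F,\delta\lambda$, subject only to the linearized evolution equations. Let $M_{\rm con}\subset M_{\rm ev}$ be generated by the six linearized constraints.

The linearized equations have the same solved form as the original ones. So $M_{\rm ev}/M_{\rm con}$ is spanned over $\bF$ by the variations of the free derivatives. The natural map to $N$ sends this spanning set to a basis. Hence $N\cong M_{\rm ev}/M_{\rm con}$.

The $13\times13$ symbol matrix of the evolution equations has nonzero determinant, since it is invertible at $\zeta=ds$. Its rows are therefore independent over $\bF[\zeta]$, and no cancellation of top-weight terms can occur in a combination of the equations. It follows that $\gr M_{\rm ev}$ is presented by this matrix. Consequently $\mult M_{\rm ev}$ is the finite order to which $\cP$ divides the determinant. The matrix is block triangular, and its $(\lambda,F)$ block is singular on $\cP=0$ by Eq.~\eqref{eq:three}. So $0<\mult M_{\rm ev}<\infty$.

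The generators of $M_{\rm con}$ obey the linearized propagation system. By \eqref{eq:prop}, its determinant is a nonzero product of two linear factors and a quartic, so it is not divisible by the irreducible sextic $\cP$. This determinant annihilates $\gr M_{\rm con}$, whence $\mult M_{\rm con}=0$. Additivity gives $\mult N=\mult M_{\rm ev}$.\qed

\section{Genericity of the conditions (G1)--(G3)}\label{app:generic}

We prove Lemma~\ref{lem:generic}. Fix the variables of weight less than $2$. The variables of weight $2$ determine $k$, $c$, $K$ and the Riemann tensor through a surjective affine map. The equations \eqref{eq:system} make $k$ and $c$ symmetric, prescribe the Ricci tensor and leave the Weyl tensor free. In addition they impose
\begin{equation}\label{eq:Z}
\langle c,c\rangle-\langle k,k\rangle=\varepsilon U',\qquad
\langle k,K\rangle=-\frac{\varepsilon f}{2F},\qquad
\langle c,K\rangle=\langle c,k\rangle .
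\end{equation}
The form $\langle\cdot,\cdot\rangle$ is nondegenerate and indefinite on the six-dimensional space of symmetric tensors.

\paragraph{Existence.}
Choose a value of $T$ with $f'f''\neq0$ and a non-null $dF$. Choose independent real $k$ and $c$ satisfying the first equation of \eqref{eq:Z}. The other two equations leave a four-dimensional affine space of real $K$. Since
\begin{equation}\label{eq:Plinear}
\cP=q_K\,(q_k^2-q_c^2)-q_k\,(q_k^2+q_c^2),
\end{equation}
at most one $K$ gives $\cP\equiv0$. Any other choice gives a regular jet.

\paragraph{Density.}
Let $\mathcal Z\subset\bC^{18}$ be defined by \eqref{eq:Z}. Each of its components has dimension at least $15$. The part where $k$ and $c$ are dependent has dimension at most $7+6=13$. The rest is a bundle of affine four-spaces over an open subset of an irreducible quadric in $\bC^{12}$. Hence $\mathcal Z$ is irreducible.

At a regular point the three equations have independent differentials, by Eq.~\eqref{eq:three}. The nearby real points thus form a real manifold of dimension $15$, which is Zariski dense in $\mathcal Z$.

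Conditions (G1) and (G2) are Zariski open. Indeed, the reducible sextics form a closed set, and the failure of (G2) is the projection of a closed condition on $[a_1:a_2:a_3]\in\mathbb P^2$. It therefore suffices to show that each holds at some complex point of $\mathcal Z$.

Choose a diagonal $k$ with distinct eigenvalues and nondegenerate $q_k$. Choose a diagonal $c$, not proportional to $k$, that satisfies the first equation of \eqref{eq:Z}. Then $q_k$ and $q_c$ are coprime. Fix a diagonal solution $K_0$ of the last two equations. Arbitrary off-diagonal entries can be added to $K_0$ without leaving $\mathcal Z$. Below we label the three tangential directions by $1,2,3$.

\paragraph{Condition (G1).}
Let $\cP_0$ be the sextic belonging to $K_0$. By Eq.~\eqref{eq:Plinear}, general off-diagonal entries give a general member of the linear system spanned by $\cP_0$ and the three sextics $(q_k^2-q_c^2)\,z_iz_j$ with $i<j$.

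A fixed component of this system would divide both $q_k^2-q_c^2$ and $q_k(q_k^2+q_c^2)$. It would then divide both $q_k$ and $q_c$, so there is none. The associated rational map has two-dimensional image, because $[z_1z_2:z_1z_3:z_2z_3]$ already does. By Bertini's theorem, a linear system with these two properties has a reduced and irreducible general member in characteristic zero \cite{Kleiman}.

\paragraph{Condition (G2).}
Nontrivial combinations of $k$ and $h$ have rank at least $2$, since $k$ has distinct eigenvalues. Suppose that $K+a_2k+a_3h$ has rank at most one and that the off-diagonal entries of $K$ are nonzero. Then the diagonal of $K_0+a_2k+a_3h$ equals
\[
\Bigl(\frac{K_{12}K_{13}}{K_{23}},\ \frac{K_{12}K_{23}}{K_{13}},\ \frac{K_{13}K_{23}}{K_{12}}\Bigr).
\]
This vector covers a dense subset of $\bC^3$ as the off-diagonal entries vary, whereas the diagonal stays in a fixed affine plane. So (G2) holds for general off-diagonal entries.

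\paragraph{Condition (G3).}
Take a real jet near $j_0$ that satisfies (G1) and (G2). As the Weyl tensor varies, $R_{nlij}$ ranges over a five-dimensional space. The tensors $\vartheta_iK_{jl}-\vartheta_jK_{il}$ span at most three dimensions, so an arbitrarily small change of the Weyl tensor achieves (G3).

Under (G2) the tensor $K$ has rank at least $2$, so this span has dimension exactly three. Condition (G3) then states that four tensors are linearly independent, which is a Zariski open condition.\qed

\end{document}
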